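# Exact High Rayleigh Number Transport in the Stochastic Lorenz Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known analytical upper bounds on heat transport in the noisy or offset Lorenz equations are governed, at large Rayleigh number $\rho$, by steady convection, whether or not that state is stable. We determine the transport itself. For any fixed noise amplitude and offsets, and for a wide range of $\rho$-dependent amplitudes, $\langle xy\rangle/\beta\rho$ converges as $\rho\to\infty$. If $\sigma<\beta+1$ the limit is $1$: noise selects steady convection even where it coexists with a stable periodic orbit. If $\sigma>\beta+1$ the limit is an explicit ratio of elliptic integrals, strictly less than $1$, and about $0.976$ for Lorenz's parameters. We thus obtain matching upper and lower bounds that discard the saddle equilibria. At finite $\rho$ we give the optimal bound for the deterministic offset system, and we show that beyond the Hopf bifurcation weak noise holds the transport below the deterministic bound.

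## I. Introduction

The Lorenz equations [1],

$$\dot x=\sigma(y-x),\qquad \dot y=\rho x-xz-y,\qquad \dot z=xy-\beta z, \tag{1}$$

are a three-mode truncation of Rayleigh–Bénard convection with Prandtl number $\sigma>0$, reduced Rayleigh number $\rho$ and geometric parameter $\beta>0$. Their heat transport is the long-time average $\langle xy\rangle$, and the Nusselt number is $1+2\langle xy\rangle/\beta\rho$. As in the full fluid problem, one wants to know how large the transport can be, and how much of it is realized when $\rho$ is large.

### A. Bounds and realized transport

After early work by Malkus [2] and Knobloch [3], Souza and Doering [4] proved that $\langle xy\rangle\le\beta(\rho-1)$ for $\rho>1$, with equality at the convective fixed points. Agarwal and Wettlaufer [5] added white noise, and Fantuzzi [6] improved their estimate at low $\rho$. Weady, Agarwal, Wilen and Wettlaufer [7] built the noisy system as an analog circuit and derived a bound that allows for the circuit's constant offsets.

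Auxiliary functions give sharp bounds over all deterministic trajectories [8, 9], but the extremal trajectory may be unstable and never observed. Noise should remove such trajectories. Fantuzzi, Goluskin, Huang and Chernyshenko [10] used logarithmic auxiliary functions to remove a repelling fixed point. As noted in [7], the saddle points of (1) were beyond that method. Recently Földes and Park [11] used noise to obtain a power-law lower bound, with a non-optimal exponent, for infinite Prandtl number convection. Work on (1) with noise in $z$ alone [12] concerns uniqueness of the stationary law.

At large $\rho$ the deterministic equations are nearly integrable. Robbins [13], Sparrow [14] and Li and Zhang [15] found a stable symmetric periodic orbit for $3\sigma>2\beta+1$, and Fowler [16] studied the breakdown of averaging at the separatrix. Ovsyannikov, Rademacher, Welter and Lu [17] computed the transport of this orbit and described its coexistence with stable fixed points.

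The orbit and its transport are therefore known. What we add is a global statement about the noisy system: we identify which state carries the stationary law, for every $\sigma\neq\beta+1$. We first introduce the model and its scaling, then state and discuss the results. The proofs are in the appendices.

## II. The Stochastic Offset Lorenz System

### A. Upper bounds

We include both the noise and the offsets of [7]:

$$\begin{aligned}dx&=\sigma(y-x)\,dt+A\,dW_1,\\ dy&=(\rho x-xz-y+\varepsilon_y)\,dt+A\,dW_2,\\ dz&=(xy-\beta z+\varepsilon_z)\,dt+A\,dW_3,\end{aligned}\tag{2}$$

where the $W_i$ are independent Wiener processes. For $A>0$, ellipticity and the Lyapunov function of Appendix B give a unique stationary law [18]. Its mean $\langle\cdot\rangle$ almost surely equals the time average from any initial state. We write

$$r=\rho-1-\varepsilon_z/\beta .$$

Without offsets, the bound of [5] is

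$$\langle xy\rangle\le\beta r+\frac{A^2}{r}\Big(1+\frac1{2\sigma}\Big).\tag{3}$$

Without noise, the bound of [7] is

$$\langle xy\rangle\le\inf_{1/(r+1)<\delta<1}\ \frac{\delta}{\delta(r+1)-1}\Big[\beta r^2+\frac{\varepsilon_y^2}{4(1-\delta)}\Big].\tag{4}$$

For fixed noise and offsets, both are $\beta r(1+o(1))$ as $r\to\infty$.

### B. High Rayleigh number scaling

Put $\tau=r^{-1/2}$, $a=\tau A$, $\omega=\varepsilon_y/A$ and

$$\mathbf X=(X,Y,Z)=\big(\tau x,\ \tau^2(y-x),\ \tau^2(z-\rho+1)\big).$$

The generator of (2) becomes $L=\tau^{-1}L_0+L_1+L_2$, where

$$\begin{aligned}L_0&=\sigma Y\partial_X-XZ\partial_Y+XY\partial_Z,\\ L_1&=-(\sigma+1)Y\partial_Y+(X^2-\beta-\beta Z)\partial_Z,\\ L_2&=\tfrac12a^2\big[(\partial_X-\tau\partial_Y)^2+\tau^2\partial_Y^2+\tau^2\partial_Z^2\big]+\tau a\omega\,\partial_Y .\end{aligned}\tag{5}$$

Averaging the $z$ equation gives

$$\langle xy\rangle=\beta r\,(1+\langle Z\rangle).\tag{6}$$

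The fast flow $L_0$ is a pendulum. With $U=X^2/2\sigma$, it conserves

$$H=\tfrac12(Y^2+Z^2),\qquad P=Z-U,\qquad h=H-\tfrac12P^2=\tfrac12Y^2+PU+\tfrac12U^2 .$$

### C. Fixed points and the periodic orbit

Without noise or offsets, the conductive state is $(0,0,-1)$ and the convective states are $C_\pm=(\pm\sqrt\beta,0,0)$. For large $r$, the $C_\pm$ are stable if

$$\gamma:=\sigma-\beta-1$$

is negative, and are saddles if it is positive.

The fast orbits with $h>0$ are

$$X=2\sqrt{\sigma Bm}\,\operatorname{cn}u,\quad Y=-2B\sqrt m\,\operatorname{sn}u\operatorname{dn}u,\quad Z=B(2\operatorname{dn}^2u-1),\tag{7}$$

with $u=\sqrt{\sigma B}\,t$, amplitude $B>0$ and elliptic parameter $0<m<1$. Let $e=E(m)/K(m)$ be the ratio of the complete elliptic integrals. For $\gamma>0$, Appendix E shows that

$$\frac{m}{1-e}+\frac{1-m}{e}=\frac{3(2\sigma-\beta)}{3\sigma+1-\beta}\tag{8}$$

has exactly one root, and that $1-m<e<\frac12$ there. Let $\mathcal O$ be the orbit (7) with this $m$ and

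$$B=\frac{\beta}{4\sigma(e-1+m)+\beta(1-2e)} .\tag{9}$$

It is the limiting form of the symmetric orbit of [13–15, 17].

## III. Results & Discussion

### A. The limiting transport

**Theorem 1.** *Fix $\sigma,\beta>0$ with $\sigma\ne\beta+1$. Let $r\to\infty$, and let $A>0$ and $\varepsilon_y$ be constant or vary with $r$, subject to*

$$\frac{A\log r}{\sqrt r}\to0,\qquad \frac{\log^+(1/A)}{\sqrt r}\to0,\qquad \varepsilon_y=O(A).\tag{10}$$

*Then*

$$\frac{\langle xy\rangle}{\beta r}\longrightarrow\Theta=\begin{cases}1,&\sigma<\beta+1,\\[4pt] \dfrac{4\sigma(e-1+m)}{4\sigma(e-1+m)+\beta(1-2e)}<1,&\sigma>\beta+1,\end{cases}\tag{11}$$

*where $m$ solves (8). In the first case the stationary law of $\mathbf X$ concentrates on $\{C_+,C_-\}$. In the second it converges weakly to the time-average measure on $\mathcal O$.*

Condition (10) admits every fixed amplitude, every power $A=r^s$ with $s<\frac12$, and noise as weak as $\exp(-r^{0.49})$.

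For $\sigma=10$ and $\beta=8/3$, tabulated elliptic integrals give $m\approx0.891$, $e\approx0.438$ and $\Theta\approx0.976$. Whenever $\sigma>\beta+1$, the bound (3) exceeds the true transport by an amount proportional to $\rho$. The coefficient $\Theta$ cannot be improved, because (11) is also a lower bound.

When $(2\beta+1)/3<\sigma<\beta+1$, the deterministic system is bistable at large $\rho$ and its transport depends on the initial state [17]. Theorem 1 shows that noise resolves this in favor of steady convection throughout the interval. The limiting Nusselt number $1+2\Theta$ consequently jumps at $\sigma=\beta+1$.

### B. Bounds at finite Rayleigh number

**Proposition 2.** *For all $\rho$, $A$ and offsets, $N=\langle xy\rangle$ satisfies*

$$\frac{N^2}{\beta}-rN\le|\varepsilon_y|\sqrt{N+\frac{A^2}{2\sigma}}+A^2\Big(1+\frac1{2\sigma}\Big).\tag{12}$$

*For $A=0$, the maximum transport over all trajectories is exactly $x_*^2$, where $x_*$ is the largest root of $x^3/\beta-rx=|\varepsilon_y|$. It is attained at a fixed point.*

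This replaces (4) by the optimal bound. For zero offsets and $r>0$, (12) implies (3) and remains finite as $r\to0$. An improvement of that kind is already in [6].

The noise terms in (3) and (12) are positive. In the chaotic regime the true correction has the opposite sign and is much larger.

**Proposition 3.** *Let $\varepsilon_y=\varepsilon_z=0$, $\sigma>\beta+1$ and $\rho>\rho_H=\sigma(\sigma+\beta+3)/(\sigma-\beta-1)$. There are $c,A_0>0$, depending on $\sigma,\beta,\rho$, such that*

$$\langle xy\rangle\le\beta(\rho-1)-\frac{c}{\log(1/A)}\qquad(0<A<A_0).$$

This covers the classical values $(\sigma,\beta,\rho)=(10,8/3,28)$.

### C. Noise, saddles and dissipation

The proof of Theorem 1 rests on three mechanisms.

First, a visit to a saddle lasts only a logarithmic time [19]. We express this through the auxiliary function $\operatorname{arcsinh}(q/\eta)$, where $q$ is an *indefinite* function that increases along the dynamics. It plays the role of the logarithm of [10]. Separate estimates show that visits are rare enough for the logarithm to be harmless (Appendices C and D).

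Second, the averaged flow inherits the volume contraction of (1). That contraction excludes invariant tori is classical [14]. We need a version for measures that is valid across the separatrix, and it forces the limiting law onto zeros of the averaged field (Appendix E).

Third, for $\gamma<0$ we compare barriers in the manner of Freidlin and Wentzell [20]. On the scale $a^{-2}$, the cost of reaching steady convection stays bounded as $r\to\infty$, while the cost of leaving it diverges (Appendix F).

## IV. Conclusion

In the noisy Lorenz system the steady-state bound is asymptotically attained when $\sigma<\beta+1$. When $\sigma>\beta+1$ it is replaced by the smaller exact value (11). Fixed circuit offsets do not alter either limit.

We have no rate of convergence in Theorem 1, and we do not treat $\sigma=\beta+1$. At $\rho=28$ we prove only a logarithmic gap, not one that persists as $A\to0$. The reentrant dependence on $A$ measured in [7] at moderate $\rho$ also lies outside these results.

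## Appendix A: Offset Upper Bounds

Let $z'=z-\varepsilon_z/\beta$. Averaging the evolution of $x$, $x^2$, $z'$ and $y^2+z'^2$ gives

$$\langle x\rangle=\langle y\rangle,\qquad\langle x^2\rangle=N+\frac{A^2}{2\sigma},\qquad\beta\langle z'\rangle=N,$$

$$\langle y^2\rangle+\beta\langle z'^2\rangle=(r+1)N+\varepsilon_y\langle y\rangle+A^2.\tag{A1}$$

For $A=0$, read $\langle\cdot\rangle$ as any subsequential limit of time averages. Insert into (A1) the inequalities

$$\langle y^2\rangle\ge2N-\langle x^2\rangle,\qquad \langle z'^2\rangle\ge N^2/\beta^2,\qquad |\langle y\rangle|=|\langle x\rangle|\le\langle x^2\rangle^{1/2}.$$

This gives (12). For $A=0$ we have $N\ge0$, and (12) yields $\sqrt N\le x_*$. Equality holds at the fixed point $x=y=\pm x_*$, $z'=x_*^2/\beta$, with the sign of $\varepsilon_y$. This proves Proposition 2. ∎

## Appendix B: Limit Measures and Auxiliary Functions

Fix a sequence of parameters, indexed by $j$, that satisfies (10). With

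$$\delta_0=\tau+a,\qquad \ell=\log\frac1{\tau a},$$

condition (10) gives $\delta_0\ell\to0$ and $\omega=O(1)$. Statements are for large $j$, and $c,C>0$ are independent of $j$. Define $\Gamma(f,g)=L(fg)-fLg-gLf$ and $\Gamma(f)=\Gamma(f,f)$. Then

$$\Gamma(f)\le3a^2\big(f_X^2+\tau^2f_Y^2+\tau^2f_Z^2\big).$$

We also need a controlled process. For $b\in\{0,\ \sigma-\beta/2\}$, let $L^b=L+bX\partial_X$ and $L_1^b=L_1+bX\partial_X$.

### 1. Moments and limits

The function $\mathcal V=X^2/\sigma+(Y+\tau X)^2+(Z-1-\tau^2(1+b))^2$ satisfies

$$\begin{aligned}L^b\mathcal V={}&-2(1-b/\sigma)X^2-2(Y+\tau X)^2-2\beta(Z+1)\big(Z-1-\tau^2(1+b)\big)\\&+2\tau a\omega(Y+\tau X)+O(a^2).\end{aligned}$$

Hence $L^b\mathcal V\le C-c\mathcal V$, and also $\Gamma(\mathcal V)\le Ca^2\mathcal V$. Applying $L^b$ to powers of $\mathcal V$ bounds every moment uniformly in $j$. This holds both in the stationary state and at all times from bounded initial data.

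For large $M$, put $s=(\mathcal V-M)_+$. Then $Ls^3\le-c\mathcal Vs^2+Ca^4\mathcal V$. So there is an $R$ for which the stationary law gives

$$\Pr(|\mathbf X|>R)=O(a^4).\tag{B1}$$

Let $\nu_j$ denote either of the following measures:

- the stationary law, with $b=0$ and $t_j=\infty$;
- the law of the $L^b$ process started at a point of $\{|\mathbf X|\le R\}$, averaged over $[0,t_j]$, where $t_j\to\infty$.

By Dynkin's formula, every bounded smooth $F$ with polynomially bounded derivatives obeys

$$\Big|\int L^bF\,d\nu_j\Big|\le 2\sup|F|/t_j .\tag{B2}$$

For a fixed polynomial $F$ the left side also tends to zero. Let $\nu$ be any weak limit point of the $\nu_j$; moments converge along the subsequence. Since $L_0f(H,P)=0$,

$$\int L_0F\,d\nu=0,\qquad\int L_1^bf(H,P)\,d\nu=0\tag{B3}$$

for polynomial or compactly supported smooth $F$ and $f$. In particular, $\nu$ is invariant under the fast flow.

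### 2. Escape from a saddle

**Lemma 4.** *Let $\mathcal L$ be a diffusion generator with associated form $\Gamma$, and let $\mu$ be a probability measure satisfying (B2) for $\mathcal L$, with $t_j=t\le\infty$. Let $\zeta$ be a smooth compactly supported function with values in $[0,1]$, and let $0<\eta\le\frac12$. Suppose that $|q|\le C$ and $\Gamma(q)\le\eta\mathcal Lq$ on the support of $\zeta$. Then*

$$\int\frac{\zeta^2\,\mathcal Lq}{|q|+\eta}\,d\mu\le C'\log\frac1\eta\,\Big[\frac1t+\int\big(|\mathcal L\zeta^2|+\Gamma(\zeta)\big)\,d\mu\Big],$$

*where $C'$ depends only on $C$.*

*Proof.* Let $\Phi=\operatorname{arcsinh}(q/\eta)$, with primes denoting derivatives in $q$. Then $(|q|+\eta)^{-1}\le\Phi'\le1/\eta$ and $|\Phi''|\le\Phi'/2\eta$. Also

$$|2\zeta\Phi'\,\Gamma(\zeta,q)|\le\tfrac14\zeta^2\Phi'^2\,\Gamma(q)+4\Gamma(\zeta).$$

Therefore

$$\mathcal L(\zeta^2\Phi)\ge\tfrac12\zeta^2\Phi'\mathcal Lq-|\Phi|\,|\mathcal L\zeta^2|-4\Gamma(\zeta).$$

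Integrate, using (B2) and $|\Phi|\le C'\log(1/\eta)$. ∎

### 3. Averaging near the $X$ axis

Let $w=-2\sigma P=X^2-2\sigma Z$ and $k_0=(3\sigma+1-\beta)/2$. For $X\ne0$ define

$$G_w=-2\sigma(2\sigma-\beta)Y/X,\qquad G_H=(w-\beta+k_0Z)Y/X .$$

Since $L_0(Y/X)=-Z-\sigma Y^2/X^2$ and $L_0(YZ/X)=Y^2-Z^2-\sigma Y^2Z/X^2$, we find

$$\begin{aligned}\mathcal Mw&:=L_1w+L_0G_w=-2\sigma(w-\beta)+2\sigma^2(2\sigma-\beta)Y^2/X^2,\\ \mathcal MH&:=L_1H+L_0G_H=\gamma H-\sigma(w-\beta+k_0Z)Y^2/X^2 .\end{aligned}\tag{B4}$$

For a fixed smooth $f(H,w)$, put $\mathcal Mf=f_H\mathcal MH+f_w\mathcal Mw$ and $f^\tau=f+\tau(f_HG_H+f_wG_w)$. Uniformly on compact subsets of $\{X\neq0\}$,

$$Lf^\tau=\mathcal Mf+O(\delta_0).\tag{B5}$$

## Appendix C: The Separatrix Carries No Mass

Direct calculation gives

$$\begin{aligned}L_1^bP&=(2\sigma-2b-\beta)U-\beta(1+P),\\ L_1^bh&=-(\sigma+1)Y^2+(2\sigma-\beta)U^2+\big((2b-\beta)P-\beta\big)U,\\ L_0(XY/\sigma)&=Y^2-2UZ .\end{aligned}\tag{C1}$$

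With $k_1=(3\sigma+1-\beta)/3$ and $k_2=2(\beta+2)/3$, these combine to

$$L_1^bh+k_1L_0(XY/\sigma)=-k_2h+\theta(P)U,\tag{C2}$$

where

$$\theta(P)=-\beta-\Big(2\sigma-2b-\frac{\beta+2}3\Big)P .$$

Note that $\theta(-1)=\frac23(3\sigma-3b-2\beta-1)$. This is nonzero in the two cases we use: $b=0$ with $\gamma>0$, and $b=\sigma-\beta/2$.

**Lemma 5.** *Every limit $\nu$ satisfies $\nu\{h=0,\ P<0,\ \theta(P)\ne0\}=0$.*

*Proof.* Take compact intervals $I\subset I_1\subset I_2\subset(-\infty,0)$, each interior to the next, with $\theta\neq0$ on $I_2$. Sets on which $h$ and $P$ are bounded are bounded in $\mathbb R^3$. Let $\delta_0\le\delta\le\frac14$.

*Step 1: flux through the separatrix.* Put $\tilde h=h+\tau k_1XY/\sigma$. By (C2), on bounded sets

$$L^b\tilde h=-k_2h+\theta U+O(\delta_0).$$

Take $F=\delta\,\chi(P)\,g(\tilde h/\delta)$. Here $\chi\ge0$ is supported in $I_2$ and equals $1$ on $I_1$. The derivative $g'\ge0$ has compact support, and equals $1$ on an interval large enough that $g'(\tilde h/\delta)=1$ whenever $|h|\le4\delta$ and $P\in I_1$. Because $a^2/\delta\le\delta$,

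$$L^bF=\chi\,g'(\tilde h/\delta)\,\theta U+O\big(\delta(1+|\mathbf X|^2)\big).$$

Now use (B2), the fixed sign of $\theta$, and $Y^2\le2h-2PU$. This gives

$$\int_{|h|\le4\delta,\ P\in I_1}(X^2+Y^2)\,d\nu_j\le C\delta.\tag{C3}$$

*Step 2: time near the $Z$ axis.* Fix $d>0$ so small that $Z\le-c$ when $P\in I_1$ and $|X|\le2d$. On that set, for a small fixed $\kappa>0$, the function $q=XY+\kappa X^2$ obeys

$$\begin{aligned}L^bq&=\tau^{-1}(\sigma Y^2-ZX^2+2\kappa\sigma XY)+O(X^2+Y^2)+(\kappa-\tau)a^2+\tau a\omega X\\&\ge c\,\tau^{-1}(X^2+Y^2+\tau a^2).\end{aligned}$$

Also $\Gamma(q)\le Ca^2(X^2+Y^2)$. Lemma 4 therefore applies for $C\tau a^2\le\eta\le\frac12$.

Use $\zeta=\chi_1(P)\chi_2(X)\chi_3(h/\delta)$, with the following cutoffs:

- $\chi_1=1$ on $I$, with support in $I_1$;
- $\chi_2=1$ on $[-d,d]$, with support in $[-2d,2d]$;
- $\chi_3$ has support in $[-4,4]$.

The operator $L_0$ acts only on $\chi_2$, whose derivative vanishes for $|X|<d$. Moreover $L_1^bh=O(X^2+Y^2)$ and $\delta\ge\tau+a$. On the support of $\zeta$ it follows that

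$$|L^b\zeta^2|+\Gamma(\zeta)\le C+C\tau^{-1}(X^2+Y^2).$$

Lemma 4 and (C3) give

$$\int\zeta^2\,\frac{X^2+Y^2+\tau a^2}{X^2+Y^2+\eta}\,d\nu_j\le C\delta\log\frac1\eta.\tag{C4}$$

We apply (C4) in two ways. First take $\delta=\delta_0$, $\eta=C\tau a^2$ and $\chi_3=1$ on $[-1,1]$. Second, take $\eta=\delta$, with $\chi_3(s)=1$ for $1\le|s|\le2$ and $\chi_3(s)=0$ for $|s|\le\frac12$. In the second case $X^2+Y^2\ge c|h|\ge c\delta/2$ on the support of $\zeta$.

In both cases the fraction in (C4) is bounded below. The region $|X|\ge d$ is controlled by (C3). Summing over dyadic shells, we obtain

$$\nu_j\{|h|<\delta,\ P\in I\}\le C\delta_0\ell+C\delta\log(1/\delta).$$

Let $j\to\infty$ and then $\delta\to0$. The interiors of countably many such intervals $I$ cover $\{P<0,\ \theta\ne0\}$. ∎

## Appendix D: Unstable Convection Carries No Mass

In this appendix and the next, $\gamma>0$, $b=0$ and $\nu_j$ is stationary.

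**Lemma 6.** $\nu\{C_+,C_-\}=0$.

*Proof.* Call a set *negligible* if its $\nu_j$-measure is $O(\delta_0)$. By (B1), $\{|\mathbf X|>R\}$ is negligible. We follow the $X$ axis, along which trajectories approach $C_\pm$.

*Step 1: a ball around $\mathbf X=0$ is negligible.* For $\alpha>0$ let

$$B_\alpha=\sqrt{2H+\alpha^2},\qquad J=B_\alpha-P=(B_\alpha-Z)+U>0 .$$

We have $U\le J$, $Z\ge-J/2$ and $Y^2\le2B_\alpha J$. If $J$ is below a constant $J_0(\sigma,\beta)$, then $L_1P=X^2-\beta-\beta Z\le-\beta/2$. Hence

$$L_1J=-(\sigma+1)\frac{Y^2}{B_\alpha}-\Big(1-\frac Z{B_\alpha}\Big)L_1P\ge-2(\sigma+1)J .$$

With $k=(4\sigma+6)/\beta$, the function $G=Je^{-kP}$ therefore satisfies $L_1G\ge G$ wherever $J\le J_0$.

Choose $\alpha$ with $2\alpha e^{kR}\le J_0$. Then $L_1G\ge G$ on $\{G\le2\alpha,\ |\mathbf X|\le R\}$. Take $\chi$ nondecreasing, constant on $[2\alpha,\infty)$, with $\chi'=1$ near $\alpha$. Multiply $\chi(G)$ by a compactly supported function of $(H,P)$ that equals $1$ near $\{|\mathbf X|\le R\}$.

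The product is annihilated by $L_0$, so stationarity gives

$$\int_{|\mathbf X|\le R}\chi'(G)\,G\,d\nu_j=O(\delta_0).$$

Since $G=\alpha$ at $\mathbf X=0$, the claim follows.

*Step 2: shells around $C_\pm$ are negligible.* Choose $w_1<\beta/2$ and $H_1$ so small that $\{H\le H_1,\ w_1\le w\le2w_1\}$ lies in the ball of Step 1, and that $X^2\ge w_1/2$ whenever $H\le H_1$ and $w\ge w_1$. Choose $w_2>\beta$ so large that $w\ge w_2$ implies $|\mathbf X|>R$.

Put $p=w-\beta$. On $\mathcal R=\{H\le H_1,\ w_1\le w\le2w_2\}$, (B4) gives

$$\mathcal M\big(He^{-kp^2}\big)\ge He^{-kp^2}\big[\gamma-C|p|-C\sqrt H+4\sigma kp^2-Ck|p|H\big].$$

Taking a new large $k$ and then decreasing $H_1$ makes the bracket at least $\gamma/4$. Also $\mathcal M(-p^2)=4\sigma p^2+O(H)$. For small $\kappa>0$, the function $Q=He^{-kp^2}-\kappa p^2$ therefore satisfies

$$\mathcal MQ\ge c(H+p^2)\quad\text{on }\mathcal R,$$

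and $Q>2\delta$ on the side $H=H_1$ of $\mathcal R$, for some $\delta>0$.

Let $f=\chi(Q)\chi_1(w)$ on $\mathcal R$ and $f=0$ elsewhere. Here $\chi$ is nondecreasing, vanishes on $[2\delta,\infty)$ and has $\chi'=1$ below $\delta$. The cutoff $\chi_1\ge0$ is supported in $(w_1,2w_2)$ and equals $1$ on $[2w_1,w_2]$.

Terms containing $\chi_1'$ live on negligible sets. Stationarity and (B5) thus give, on a fixed neighborhood $\mathcal N$ of $C_\pm$,

$$\int_{\mathcal N}(H+p^2)\,d\nu_j=O(\delta_0).\tag{D1}$$

*Step 3: escape from $C_\pm$.* Near either point set

$$u=X\mp\sqrt\beta,\quad \phi=X-\frac\beta X,\quad \mu=\frac{\sigma\beta}{X^2}-1,\quad g=\frac{\mu\phi-a\omega-\frac12a^2\phi''}{X}.$$

Define $\hat Y=Y+\tau\phi$, $\hat Z=Z+\tau^2g$ and $\hat B^2=\hat Y^2+\hat Z^2$. From (5),

$$\begin{aligned}Lu&=\sigma\hat Y/\tau-\sigma\phi,\\ L\hat Y&=-X\hat Z/\tau+\mu\hat Y,\\ L\hat Z&=X\hat Y/\tau-\beta\hat Z+O\big(\tau\hat B+\tau^2|u|+\tau^2a\big).\end{aligned}$$

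Moreover $\Gamma(\hat Y),\Gamma(\hat Z)=O(\tau^2a^2)$, $\Gamma(\hat Z)\ge\tau^2a^2$ and $u\phi\ge u^2$. Let

$$q=\frac12\hat B^2-\tau\frac{\mu+\beta}{2X}\hat Y\hat Z-\tau^3u^2 .$$

Then

$$\begin{aligned}Lq\ge{}&\tfrac12(\mu-\beta)\hat B^2+2\sigma\tau^3u^2+\tfrac12\tau^2a^2\\&-C\big[\hat B^3+\tau\hat B^2+\tau^2\hat B(|u|+a)+\tau^2a^2(\tau+\hat B)\big].\end{aligned}$$

At $C_\pm$ we have $\mu-\beta=\gamma>0$. Also $\tau^2\hat B(|u|+a)\le\tau^{1/2}\hat B^2+\tau^{7/2}(u^2+a^2)$. On a small fixed neighborhood of $C_\pm$ it follows that

$$Lq\ge c\,(\hat B^2+\tau^3u^2+\tau^2a^2),\qquad\Gamma(q)\le Ca^2(\tau^2\hat B^2+\tau^6u^2).$$

Lemma 4 applies with $\eta=C\tau^2a^2$, and $Lq/(|q|+\eta)\ge c$. Choose a fixed cutoff $\zeta(H,w)$ that equals $1$ near $C_\pm$ and is supported in this neighborhood and in $\mathcal N$. Since $L_0\zeta=0$, we have $|L\zeta^2|+\Gamma(\zeta)\le C(H+p^2)$. By (D1),

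$$\int\zeta^2\,d\nu_j\le C\ell\delta_0\to0 .\qquad∎$$

## Appendix E: Proof of Theorem 1 for $\sigma>\beta+1$

### 1. The averaged field

The map $\mathbf X\mapsto(H,P)$ is proper, with image $\mathcal D=\{H\ge\frac12P_+^2\}$. Its fibers are as follows:

- for $h>0$, one periodic orbit (7);
- for $h<0<H$, two periodic orbits exchanged by $(X,Y)\mapsto(-X,-Y)$;
- for $h=0$, the point $(0,0,P)$, together with two homoclinic loops if $P<0$;
- for $H=0$, the points $(\pm\sqrt{-2\sigma P},0,0)$.

A continuous function $G$ that is even under this reflection has the same mean $\overline G$ under every invariant probability measure on a given fiber. By compactness and this uniqueness, $\overline G$ is continuous on $\mathcal D$.

Let $v=(v_H,v_P)=(\overline{L_1H},\overline{L_1P})$, and let $\bar\nu$ be the image of $\nu$. It has compact support by (B1). By (B3), $\operatorname{div}(v\bar\nu)=0$ in the sense of distributions on $\mathbb R^2$.

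**Lemma 7.** *The field $v$ vanishes $\bar\nu$-almost everywhere.*

*Proof.* On $\Omega=\mathcal D\cap\{H>0,\ h\ne0\}$, let $T$ be the sum of the periods in the fiber. Lebesgue measure on $\mathbb R^3$ projects to $\sigma T\,dH\,dP$, so $T$ is locally integrable on $\mathcal D$. The vector field $L_1$ has divergence $-(\sigma+1+\beta)$. Integrating $L_1f(H,P)$ over $\mathbb R^3$ for $f\in C_c^\infty(\Omega)$ gives

$$\operatorname{div}(Tv)=-(\sigma+1+\beta)T\quad\text{in }\Omega.\tag{E1}$$

The vector measure $v\bar\nu$ is divergence free and compactly supported. Hence there is a compactly supported stream function $\Psi$ of bounded variation with $D\Psi=v^\perp\bar\nu$. It vanishes on the complement of $\mathcal D$, which is connected and unbounded.

Let $F=\Psi^2/(1+\Psi^2)$. By the chain rule for functions of bounded variation [21, Theorem 3.96], $DF$ is a bounded scalar multiple of $D\Psi$. Thus $v\cdot DF=0$ and $|DF|\le C\bar\nu$.

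Let $\chi$ be a smooth function with values in $[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$. Pair $DF$ with the smooth field $\chi(H/\delta')\chi(h/\delta)Tv$ and use (E1).

For fixed $\delta$, the term containing $\chi'(H/\delta')$ vanishes as $\delta'\to0$. Indeed, $T$ is bounded on the relevant set and $v_H=O(\sqrt H)$. By (C2), $\overline{L_1h}=-k_2h+\theta\overline U$. Writing $M=T\overline U$, we are left with

$$(\sigma+1+\beta)\int F\,\chi(h/\delta)\,T\,dh\,dP=\int F\,(-k_2hT+\theta M)\,\partial_h\chi(h/\delta)\,dh\,dP.\tag{E2}$$

The term with $hT$ tends to zero with $\delta$, because $T$ is locally integrable.

The quantity $M=\oint U\,dt$ is locally bounded. At the separatrix this holds because $U$ vanishes quadratically at the saddle. At $H=P=0$ it follows from the scaling $M(s^2h,sP)=s^{1/2}M(h,P)$.

For $P<0$, as $h\to0$ from either side, $M$ tends to the integral over the two homoclinic loops, $M_0(P)=\text{const}\cdot|P|^{1/2}$. For $P>0$ it tends to $M_0=0$. By dominated convergence we may replace $M$ by $M_0$ in (E2), with error $o(1)$. Integrating by parts in $h$,

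$$\Big|\int F\,\theta M_0\,\partial_h\big[\chi(h/\delta)-1\big]\,dh\,dP\Big|\le C\int_{|h|\le\delta}|\theta|M_0\,d\bar\nu .$$

The right side tends to zero by Lemma 5. Therefore $\int FT=0$, so $\Psi=0$ and $v\bar\nu=0$. ∎

### 2. Zeros of the averaged field

On $H=0$ we have $v_P=X^2-\beta$, which vanishes only at $C_\pm$. On $h=0$ we have $v_P=-\beta(1+P)$, which vanishes only at $P=-1$. These zeros carry no mass, by Lemmas 6 and 5 respectively.

In $\Omega$, using $X^2=2\sigma(Z-P)$,

$$v_H-\overline Z\,v_P=-(\sigma+1)\overline{Y^2}+(2\sigma-\beta)\big(\overline{Z^2}-\overline Z^{\,2}\big).\tag{E3}$$

*The case $h<0$.* Write $(Z,Y)=B(\cos\vartheta,\sin\vartheta)$, so that $\dot\vartheta=-X$ under the fast flow. The time density of $\vartheta$ is proportional to $(|P|/B+\cos\vartheta)^{-1/2}$.

The formula $s^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(s+t)^{-1}dt$ shows that this density is a mixture of Poisson kernels. For each kernel, the mean of $\cos2\vartheta$ is the square of the mean of $\cos\vartheta$. Jensen's inequality gives $\overline{\cos2\vartheta}\ge(\overline{\cos\vartheta})^2$, that is, $\overline{Z^2}-\overline Z^{\,2}\ge\overline{Y^2}$. So (E3) is at least $\gamma\overline{Y^2}>0$, and $v$ has no zero here.

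*The case $h>0$.* Put $n=1-m$ and $f=1-e$. From (7), $\overline{\operatorname{dn}^2}=e$ and $\overline{\operatorname{dn}^4}=\frac13[2(2-m)e-n]$, we obtain

$$\overline Z=B(2e-1),\qquad\overline{X^2}=4\sigma B(e-n),$$

$$\overline{Y^2}=\tfrac43B^2(me+nf),\qquad\overline{Y^2}+\overline{Z^2}-\overline Z^{\,2}=4B^2ef .$$

Hence (E3) vanishes exactly when (8) holds. The condition $v_P=0$ is then (9). These are the known conditions for the symmetric orbit [14, 17]. For completeness we check that the root is unique.

Let $\Lambda=m/f+n/e$ be the left side of (8). The standard derivatives of $E$ and $K$ give $de/dm=-(me^2+nf^2)/2mn<0$. Therefore

$$-2mn\,e^2f^2\,\frac{d\Lambda}{dm}=(2e-1)(e-n)^2+(2m-1)e^2f^2.\tag{E4}$$

The identity $\operatorname{dn}u\,\operatorname{dn}(u+K)=\sqrt n$ implies $e>\sqrt n$. The right side of (E4) is positive in each of three cases:

- If $e\ge\frac12$ and $m\ge\frac12$, both terms are nonnegative and they do not vanish together.
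- If $e<\frac12$, then $n<2ef$, so $(2m-1)e^2>(e-n)^2$. Also $f^2>1-2e$.
- If $m<\frac12$, then $(2e-1)/e^2\ge(2\sqrt n-1)/n$ and $(e-n)/f\ge\sqrt n$. The first term is thus at least $(2\sqrt n-1)e^2f^2$, which exceeds $(1-2m)e^2f^2$.

So $\Lambda$ decreases strictly, from $3$ at $m=0$ to $1$ at $m=1$. It equals $2$ when $e=\frac12$. For $\gamma>0$ the right side of (8) lies in $(\frac32,2)$. There is therefore exactly one root, and $n<e<\frac12$ there.

It follows that every limit $\nu$ is the invariant measure on $\mathcal O$. By (6) and convergence of moments,

$$\frac{\langle xy\rangle}{\beta r}\to1+B(2e-1)=\Theta .\qquad∎$$

## Appendix F: Proof of Theorem 1 for $\sigma<\beta+1$

### 1. Reaching the $X$ axis has bounded cost

**Lemma 8.** *Let $\mathcal U$ be an open set containing $(\pm\sqrt{2\sigma},0,0)$. There are $t_0$ and $C_1$ such that, for large $j$, the process (2) started anywhere in $\{|\mathbf X|\le R\}$ enters $\mathcal U$ by time $t_0$ with probability at least $e^{-C_1/a^2}$.*

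*Proof.* Take $b=\sigma-\beta/2$. We first claim that, for some $t_0$ and all large $j$, the $L^b$ process has this property with probability at least $\frac12$. If not, there are time-averaged laws $\nu_j$ along a subsequence, with $t_j\to\infty$ and $\nu_j(\mathcal U)\le\frac12$. A limit point then has $\nu(\mathcal U)\le\frac12$.

By (C1), $L_1^bP=-\beta(1+P)$. Applying (B3) to $(1+P)^2$ shows that $P=-1$ almost everywhere. There $L_1^bh=-(\sigma+1)Y^2+2bUZ$.

Applying (B3) to $XY$ gives $\int Y^2d\nu=2\int UZ\,d\nu$. Applying it to $h$ then gives $(1+\beta/2)\int Y^2d\nu=0$. Thus $Y=0$, and invariance under the fast flow forces $XZ=0$.

So $\nu$ lives on $(0,0,-1)$ and $(\pm\sqrt{2\sigma},0,0)$. Lemma 5 excludes the first point. Hence $\nu(\mathcal U)=1$, a contradiction, and the claim holds.

The $L^b$ process arises from (2) by adding the drift $bX/a$ to both $W_1$ and $W_2$. By Girsanov's theorem and the moment bounds, its path law on $[0,t_0]$ has relative entropy at most $Ct_0/a^2$ with respect to that of (2). For any event $\mathcal A$, the entropy inequality gives

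$$\Pr\nolimits^b(\mathcal A)\,\log\frac1{\Pr(\mathcal A)}\le \frac{Ct_0}{a^2}+\log2 .$$

Take $\mathcal A$ to be the event of entering $\mathcal U$ by time $t_0$. ∎

### 2. Leaving it has unbounded cost

For $w>0$ and small $\lambda,\alpha>0$, let

$$V=\frac\sigma4(w-\beta\log w)+\lambda\log(H+\alpha),\qquad\mathcal K_\alpha=\{w>0,\ V\le V_*\}.$$

Suppose $\lambda\le\sigma\beta/8$. Given a small $\delta>0$, we can choose $V_*$, independently of $\alpha$, so negative that

$$H+\alpha\le\delta^2\min(w^2,1)\quad\text{on }\mathcal K_\alpha.\tag{F1}$$

Then $|Z|\le\sqrt2\,\delta w$ and $w/2\le X^2\le2w$ on $\mathcal K_\alpha$. In particular, $\mathcal K_\alpha$ is a compact subset of $\{X\ne0\}$.

Put $\Delta=(w-\beta)^2/w$ and $s=H/(H+\alpha)$. On $\mathcal K_\alpha$ we have $\frac12(\partial_XV)^2\le\sigma^2\Delta/4$ and $H/w\le\delta^2s$. Hence (B4) gives

$$\mathcal MV+\tfrac12(\partial_XV)^2\le-\frac{\sigma^2}4\Delta+\lambda s(\gamma+C\delta)+C(\lambda+\delta^2)\,s\,\frac{|w-\beta|}{w},$$

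with $C$ depending only on $\sigma$ and $\beta$.

For every $\iota>0$ there is a $C_\iota$ with $|w-\beta|/w\le\iota+C_\iota\Delta$. Recall that $\gamma<0$. Choose $\iota$ small, then $\lambda$ small, and then any sufficiently small $\delta\le\sqrt\lambda$. We obtain

$$\mathcal MV+\tfrac12(\partial_XV)^2\le-\frac{\sigma^2}8\Delta-\frac{\lambda|\gamma|}2s\quad\text{on }\mathcal K_\alpha.\tag{F2}$$

Fix $\alpha_0$ so small that $\mathcal U=\{w>0,\ V|_{\alpha=\alpha_0}<V_*-2\}$ contains $(\pm\sqrt{2\sigma},0,0)$. Lemma 8 supplies $t_0$ and $C_1$, which do not depend on $\alpha$.

For fixed $\alpha\le\alpha_0$, let $G=\exp[(V^\tau-V_*+1)/a^2]$. By (B5), uniformly on $\mathcal K_\alpha$,

$$\frac{a^2LG}{G}=LV^\tau+\frac{\Gamma(V^\tau)}{2a^2}=\mathcal MV+\tfrac12(\partial_XV)^2+o(1).$$

By (F2), for large $j$ this is at most $1$ throughout $\mathcal K_\alpha$. It is negative outside the core $\{H\le\alpha,\ |w-\beta|\le\beta/2\}$. In the core, $V^\tau\le\lambda\log\alpha+C$. We may therefore fix $\alpha$ so small that, for large $j$,

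$$LG\le e^{-(C_1+1)/a^2}\quad\text{on }\mathcal K_\alpha .$$

Let $g$ be smooth, concave and nondecreasing, with $g(t)=t$ for $t\le\frac12$ and $g(t)=1$ for $t\ge2$. Put $F=g(G)$ on $\mathcal K_\alpha$ and $F=1$ elsewhere. For large $j$, the function $F$ is smooth, $F\le\frac12$ on the closure of $\mathcal U$, and by concavity $LF\le e^{-(C_1+1)/a^2}$ everywhere.

### 3. Comparison

The process $F(\mathbf X_t)-t\,e^{-(C_1+1)/a^2}$ is a supermartingale. Let $\mathcal B=\{|\mathbf X|\le R\}\setminus\mathcal K_\alpha$, on which $F=1$. Stopping on reaching $\mathcal U$ and using Lemma 8, we find for every initial point

$$\mathbb E\,F(\mathbf X_{t_0})\le F(\mathbf X_0)-\tfrac12e^{-C_1/a^2}\,\mathbf 1_{\mathcal B}(\mathbf X_0)+t_0e^{-(C_1+1)/a^2}.$$

Integrating against the stationary law gives $\nu_j(\mathcal B)\le2t_0e^{-1/a^2}\to0$.

By (B1) and (F1), every limit has $\nu\{H>\delta^2\}=0$. Since $\delta$ is arbitrarily small, $H=0$ almost everywhere. There $L_1w=-2\sigma(w-\beta)$, so (B3) applied to $(w-\beta)^2$ gives $w=\beta$.

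Thus $\nu$ lives on $\{C_+,C_-\}$, and (6) gives $\langle xy\rangle/\beta r\to1$. ∎

## Appendix G: Proof of Proposition 3

Here $\rho$ is fixed, $r=\rho-1$, and $\mathcal L$ is the generator of (2) in the original variables. Put $d=y-x$ and $s=z-r$. The balances of Appendix A give the identity behind (3):

$$\mathcal S:=\langle d^2\rangle+\beta\langle s^2\rangle=r\big(\beta r-\langle xy\rangle\big)+A^2\Big(1+\frac1{2\sigma}\Big).\tag{G1}$$

Let $G=(x^2-\beta r)/(1+x^2)$ and $g=G/(1+x^2)$. Then

$$\mathcal L(sg)=G^2+g\,(xd-\beta s)+\sigma g'\,d\,s+\tfrac12A^2g''s .$$

We have $|g|,|xg|\le|G|$, and $g'$ and $g''$ are bounded. Averaging and using Young's inequality gives $\langle G^2\rangle\le C(\mathcal S+A^4)$.

The function $G^2+d^2+s^2$ is bounded below outside any neighborhood of the two convective fixed points. The complement of such a neighborhood therefore has probability at most $C(\mathcal S+A^4)$.

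For $\rho>\rho_H$ these points are hyperbolic and unstable. Let $\xi$ be the displacement from one of them. Choose positive definite quadratic forms $q_u$ and $q_s$ in its unstable and stable coordinates, respectively strictly increasing and strictly decreasing under the linearized flow.

For small $\kappa>0$, the form $q=q_u-\kappa q_s$ has positive trace. Near the fixed point, therefore,

$$\mathcal Lq\ge c(|\xi|^2+A^2),\qquad\Gamma(q)\le CA^2|\xi|^2 .$$

Apply Lemma 4 with $\eta=CA^2$ and a fixed cutoff that equals $1$ near the point. It shows that a fixed neighborhood has probability at most $C\log(1/A)(\mathcal S+A^4)$. Adding the two estimates,

$$1\le C\log(1/A)\,(\mathcal S+A^4).$$

Hence $\mathcal S\ge c/\log(1/A)$ for small $A$, and (G1) completes the proof. ∎
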